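\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,tikz}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\one}{{\mathbf{1}}}
\DeclareMathOperator{\disp}{disp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\numberwithin{equation}{section}

\title{Sharp bounds for empty rectangles in planar point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C15, 11K38, 57K32}

\begin{document}

\begin{abstract}
We prove that any $n$ points in the unit square leave an empty axis-parallel rectangle of area at least $(1+2/\sqrt5-o(1))/n$. The constant is attained by the golden lattice. This determines the asymptotic minimal dispersion in the plane, whose constant was known only to lie between $1.504$ and $1.895$. The proof treats maximal empty rectangles as the tetrahedra of a veering triangulation, and counts the edges and triangles in its layers; one count can be read as a sum of the leading--trailing deformations of Futer and Gu\'eritaud along its ladders. It also yields a polynomially small error term, and information about nearly optimal point sets.
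\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite set of points in the unit square $[0,1]^2$. Throughout this paper, a \emph{rectangle} is an open rectangle with sides parallel to the axes. A rectangle is \emph{empty} if it contains no point of $P$. Logarithms are natural, and we write
$$\varphi=\frac{1+\sqrt5}{2},\qquad C=\frac{\varphi^3}{\sqrt5}=1+\frac{2}{\sqrt5}=1.8944\ldots$$

\begin{define}\label{def:dispersion}
The \emph{dispersion} $\disp(P)$ is the largest area of an empty rectangle contained in the unit square. The \emph{minimal dispersion} $\disp(n)$ is the infimum of $\disp(P)$ over all sets of $n$ points.
\end{define}

Vertical lines through the points cut the square into at most $n+1$ empty strips, so $\disp(n)\geq 1/(n+1)$. Rote and Tichy, motivated by quasi--Monte Carlo methods, showed that $1/n$ is the correct order of magnitude \cite{rote-tichy}. The problem that remains is to find the constant. Dumitrescu and Jiang raised the lower bound to $(5/4-o(1))/n$ \cite{dumitrescu-jiang}. Bukh and Chao proved that $n\disp(n)$ converges, and that the limit is at least $1.504$ \cite{bukh-chao}. In the other direction, Fibonacci lattices give the constant $2$ \cite{breneis-hinrichs}, and Kritzinger and Wiart modified them to reach $C$ \cite{kritzinger-wiart}. Lachmann and Wiart showed that no lattice in the plane improves on $C$ \cite{lachmann-wiart}. To our knowledge, the best bounds for arbitrary point sets have therefore been
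$$1.504\;\leq\;\lim_{n\to\infty} n\disp(n)\;\leq\;1.8944\ldots$$

The aim of this paper is to close the gap.

\begin{theorem}\label{thm:main}
The minimal dispersion of the unit square satisfies
$$\lim_{n\to\infty} n\disp(n)\;=\;1+\frac{2}{\sqrt5}.$$
\end{theorem}

Rectangles of a single shape cannot prove such a bound, because a grid pierces all their translates without waste. One has to follow the empty rectangles as their aspect ratio changes. The structure that does this is a \emph{veering triangulation}. These triangulations were introduced by Agol \cite{agol}, and Gu\'eritaud showed that their tetrahedra correspond to maximal empty rectangles \cite{gueritaud}.

One of our three estimates is related to Futer and Gu\'eritaud's construction of angle structures on veering triangulations \cite{fg:veering}. They organize the tetrahedra around each cusp into \emph{ladders}. To a curve that runs along a ladder, they attach a \emph{leading--trailing deformation}, which raises one angle and lowers another in every tetrahedron it meets. These changes cancel around each edge.

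That estimate can be read as this cancellation in dual form. Pair the deformation with any function of the widths of the edges. The result is a sum over empty rectangles that telescopes along each ladder, and whose end terms count the points of $P$. One must then choose the right multiples of this count, a second count, and an area estimate. With that choice, Theorem \ref{thm:main} reduces to an inequality in two variables about a single tetrahedron.

Letting the multiples vary with the scale gives a more precise statement.

\begin{theorem}\label{thm:bound}
There are absolute constants $c,M>0$ such that, for every $n\geq 1$,
$$\frac{C}{n}\,\bigl(1-Mn^{-c}\bigr)\;\leq\;\disp(n)\;\leq\;\frac{C}{n}.$$
\end{theorem}

We have not computed a value for $c$. The method gives no new bound for boxes in dimension three or higher.

Our estimates have three further consequences. First, they describe nearly optimal sets: a typical maximal rectangle has almost the largest allowed area, and its top and bottom points lie near the two golden sections of its width.

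Second, they give the least density of a subset of $\RR^2$ that meets every rectangle of area greater than $1$. This is the sharp constant in the axis-parallel case of Danzer's problem, studied by Bambah and Woods \cite{bambah-woods}.

Third, they show that rotation by the golden ratio is asymptotically the best way to keep every block of consecutive terms of a sequence dense in $[0,1]$. Graham and van Lint proved this among rotations \cite{graham-vanlint}. We prove it among all sequences.

\subsection{Organization}
Section \ref{sec:observations} describes the empty rectangles as seen from one point of $P$, and recalls the construction that gives the upper bound. In Section \ref{sec:lead-trail}, we prove the leading--trailing identity and derive three estimates that hold at every scale. In Section \ref{sec:balancing}, we combine these estimates to prove Theorem \ref{thm:main}. Section \ref{sec:error} proves Theorem \ref{thm:bound}, and Section \ref{sec:optimal} treats the three consequences above. The proofs of both theorems are self-contained, and require no knowledge of $3$--manifolds.

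\subsection{Acknowledgements}
Ladders and leading--trailing deformations are taken from \cite{fg:veering}; see also \cite{fg:survey}. The value of the upper bound is due to Kritzinger and Wiart \cite{kritzinger-wiart}. Averaging over translates of a box is also the starting point of Bukh and Chao \cite{bukh-chao}. Comparing gaps over a whole range of scales goes back to de Bruijn and Erd\H{o}s \cite{debruijn-erdos}. In the theory of search trees, the ladder at a point is known as its \emph{funnel} \cite{lecomte-weinstein}. Finally, Boshernitzan and Delecroix used Delaunay triangulations to study the opposite extremal problem, in which every rectangle spanned by two points must be large \cite{boshernitzan-delecroix}. The golden lattice is optimal there as well.

\section{Observations from a point}\label{sec:observations}

Call $P$ \emph{generic} if it lies in the open square and no two of its points share a coordinate. Suppose each point of $P$ is moved by at most $\eps$ in each coordinate. Trimming $\eps$ from each side of a rectangle that is empty for one of the two sets makes it empty for the other. Thus the dispersion changes by at most $4\eps$, and it suffices to prove our lower bounds for generic sets.

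We fix a generic set $P$ of $n$ points, and put $\delta=\disp(P)$. The coordinates of a point $p$ are written $(x_p,y_p)$.

\begin{define}\label{def:edge}
An \emph{edge} is a pair $e=(p,q)$ of points of $P$, with $y_p<y_q$, such that the rectangle with opposite corners $p$ and $q$ is empty. Let $I_e\subset(0,1)$ be the longest open interval containing $x_p$ and $x_q$ for which
$$R_e=I_e\times(y_p,y_q)$$
is empty. Let $W_e$ and $H_e$ be the width and height of $R_e$, so that $W_eH_e\leq\delta$. Define $s_e,t_e,u_e\in(0,1)$ as follows:
\begin{itemize}
\item $s_eW_e$ is the length of the component of $I_e\smallsetminus\{x_q\}$ containing $x_p$;
\item $t_eW_e$ is the length of the component of $I_e\smallsetminus\{x_p\}$ containing $x_q$;
\item $u_eW_e=|x_p-x_q|$.
\end{itemize}
The pair $(s_e,t_e)$ is the \emph{shape} of $e$. See Figure \ref{fig:rectangle}.
\end{define}

We drop the subscript $e$ when only one edge is in play. Every shape belongs to
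$$\Omega=\{(s,t)\in(0,1]^2 : s+t>1\},$$
and $u=s+t-1$. On all of $\Omega$, the letter $u$ will stand for $s+t-1$. Note that $u\leq\min(s,t)$ and $\max(s,t)>1/2$.

\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\draw[gray] (0,0) rectangle (6,3);
\draw (0,1.15)--(2.3,0)--(6,1.85)--(3.7,3)--cycle;
\draw[dashed] (0,1.15)--(6,1.85);
\draw[thick] (2.3,0)--(3.7,3);
\fill (2.3,0) circle (2pt) node[below] {$p$};
\fill (3.7,3) circle (2pt) node[above] {$q$};
\fill (0,1.15) circle (2pt) node[left] {$l$};
\fill (6,1.85) circle (2pt) node[right] {$r$};
\draw[<->] (0,3.7)--(3.7,3.7) node[midway,above] {$sW$};
\draw[<->] (2.3,-0.7)--(6,-0.7) node[midway,below] {$tW$};
\draw[<->] (2.3,-1.5)--(3.7,-1.5) node[midway,below] {$uW$};
\end{tikzpicture}
\caption{The rectangle $R_e$ of an edge $e=(p,q)$, of width $W$. Either vertical side may lie on the boundary of the square, in which case the point $l$ or $r$ is absent.}
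\label{fig:rectangle}
\end{center}
\end{figure}

\begin{observation}\label{obs:ladder}
Fix $p\in P$. For $y>y_p$, let $I(y)\subset(0,1)$ be the longest open interval containing $x_p$ for which $I(y)\times(y_p,y)$ is empty. This interval starts out as $(0,1)$. It shrinks exactly when $y$ passes the height of a point $q$ with $x_q\in I(y_q)$. That happens if and only if $e=(p,q)$ is an edge, and then $I(y_q)=I_e$.

The edges $(p,q)$, listed by increasing height of $q$, form the \emph{upward ladder} at $p$. The \emph{downward ladder} at a point is defined symmetrically. Every edge $(p,q)$ lies on exactly two ladders: the upward ladder at $p$ and the downward ladder at $q$.
\end{observation}

\begin{observation}\label{obs:step}
When the upward ladder at $p$ passes $e=(p,q)$, the length of its interval drops from $W$ to $sW$. The point $x_p$ divides this interval into two pieces. Their lengths are $tW$ and $(1-t)W$ before the step, and $uW$ and $(1-t)W$ after it. When the downward ladder at $q$ passes $e$, the length of its interval drops from $W$ to $tW$.
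\end{observation}

\begin{observation}\label{obs:ends}
Let $J_p$ be the last interval of the upward ladder at $p$. It is the component containing $x_p$ that remains when the abscissas of all points above $p$ are removed from $(0,1)$. Suppose we remove the abscissas of $P$ one at a time, from the highest point to the lowest. Then $J_p$ is precisely the interval that is cut in two by the removal of $x_p$.
\end{observation}

\begin{observation}\label{obs:strip}
Let $(x,x+w)$ be a subinterval of $(0,1)$, and list the points of $P$ in the strip $(x,x+w)\times(0,1)$ by height. Two points $p,q$ are consecutive in this list if and only if $e=(p,q)$ is an edge and
$$\{x_p,x_q\}\subset(x,x+w)\subset I_e.$$
A subinterval of $I_e$ fails to contain both $x_p$ and $x_q$ exactly when it lies in one of the two intervals of lengths $sW$ and $tW$ from Definition \ref{def:edge}. These two intervals overlap in an interval of length $uW$. By inclusion--exclusion, the set of $x$ for which $p,q$ are consecutive has measure $W\tau_{s,t}(w/W)$, where
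\begin{equation}\label{eq:tent}
\tau_{s,t}(z)=(1-z)_+-(s-z)_+-(t-z)_++(u-z)_+ .
\end{equation}
For any $(s,t)\in\Omega$, this function vanishes outside $(u,1)$, and
\begin{equation}\label{eq:tent-bound}
0\leq\tau_{s,t}(z)\leq\min(z,1-z)\qquad\text{for } 0<z<1.
\end{equation}
We abbreviate $\tau_{s_e,t_e}$ to $\tau_e$.
\end{observation}

The next observation explains our terminology. It is not needed in the proofs.

\begin{observation}\label{obs:dictionary}
Suppose the vertical sides of $R_e$ contain points $l,r\in P$. In the construction of \cite{gueritaud}, the points $p,q,l,r$ span a flat tetrahedron, with angles of $\pi$ on the diagonals $pq$ and $lr$. Coloring each segment by the sign of its slope gives the veering structure. The tetrahedra of the upward ladder at $p$ then cut out a ladder of triangles in the cusp at $p$, in the sense of \cite[Section 2]{fg:veering}.
\end{observation}

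We close this section with the upper bound, in a form that holds for every $n$. Compare \cite{kritzinger-wiart, lachmann-wiart}.

\begin{example}\label{ex:golden}
The \emph{golden lattice} is $\Lambda=\{(\xi,\xi') : \xi\in\ZZ[\varphi]\}$, where $\xi'$ is the Galois conjugate of $\xi$. It has covolume $\sqrt5$. We claim that every rectangle $R\subset\RR^2$ that misses $\Lambda$ has area at most $\varphi^3$.

The map $(x,y)\mapsto(\varphi x,-y/\varphi)$ preserves both $\Lambda$ and area, so we may assume that the width of $R$ lies in $(\varphi,\varphi^2]$. The infinite vertical strip over $R$ then contains a lattice point $(j,j)$ with $j\in\ZZ$. Consider the lattice vectors $(1,1)$ and $(-1/\varphi,\varphi)$. The strip is wider than $1+1/\varphi=\varphi$, so from any point of the strip, a step along at least one of these vectors stays in the strip. The same holds for their negatives. Hence the strip contains a bi-infinite sequence of lattice points whose heights increase by $1$ or $\varphi$ at each step. It follows that $R$ has height at most $\varphi$, which proves the claim.

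Now scale $\Lambda$ to have covolume $1/n$. A random translate has on average $n$ points in the unit square, so some translate has at most $n$. Adding points cannot increase the dispersion. Therefore
\begin{equation}\label{eq:upper}
\disp(n)\leq\frac{\varphi^3}{\sqrt5\,n}=\frac{C}{n}.
\end{equation}

The rectangle $(-\varphi,1)\times(0,\varphi)$ misses $\Lambda$, has area $\varphi^3$, and has $s=t=\varphi^{-1}$ and $u=\varphi^{-3}$. We call $G=(\varphi^{-1},\varphi^{-1})\in\Omega$ the \emph{golden shape}.
\end{example}

\section{Leading--trailing sums}\label{sec:lead-trail}

\begin{define}\label{def:lead-trail}
Let $g:(0,1]\to\RR$ be any function. The \emph{leading--trailing term} of an edge $e$ is
$$D_e(g)=g(W_e)+g(u_eW_e)-g(s_eW_e)-g(t_eW_e).$$
\end{define}

In Figure \ref{fig:rectangle}, the opposite segments $lr$ and $pq$ have widths $W$ and $uW$, while the opposite segments $lq$ and $pr$ have widths $sW$ and $tW$. Consider a curve that climbs the ladder in the cusp at $p$. Its leading--trailing deformation \cite[Definition 3.1 and Section 6.3]{fg:veering} raises the angle on the first pair and lowers the angle on the second pair. Thus $D_e(g)$ is this deformation, evaluated against $g$ of the widths. For a closed curve, the terms cancel completely. Our ladders have ends, and these leave a remainder.

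\begin{lemma}\label{lemma:telescope}
Let $d_0,\dots,d_n$ be the lengths of the intervals into which the abscissas of $P$ cut $(0,1)$. Then, for every $g$,
$$\sum_e D_e(g)\;=\;\sum_{p\in P}\bigl(g(1)-g(x_p)-g(1-x_p)\bigr)\;-\;g(1)\;+\;\sum_{i=0}^n g(d_i).$$
\end{lemma}

\begin{proof}
If $x_p$ divides an interval $I$ into pieces of lengths $\ell$ and $\ell'$, set
$$\Theta_p(I)=g(\ell+\ell')-g(\ell)-g(\ell').$$
By Observation \ref{obs:step}, when the upward ladder at $p$ passes $e$, the value of $\Theta_p$ on its interval drops by
$$\bigl[g(W)-g(tW)-g((1-t)W)\bigr]-\bigl[g(sW)-g(uW)-g((1-t)W)\bigr]=D_e(g).$$
So the terms $D_e(g)$ along this ladder add up to $\Theta_p((0,1))-\Theta_p(J_p)$. Each edge lies on exactly one upward ladder, hence
$$\sum_e D_e(g)=\sum_p\bigl(g(1)-g(x_p)-g(1-x_p)\bigr)-\sum_p\Theta_p(J_p).$$
By Observation \ref{obs:ends}, the last sum telescopes as well, to $g(1)-\sum_i g(d_i)$.
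\end{proof}

For each scale $w>0$, define
\begin{align*}
N_1(w)&=\#\{e : u_eW_e\leq w<W_e\},\\
N_2(w)&=\#\{e : s_eW_e\leq w<W_e\}+\#\{e : t_eW_e\leq w<W_e\}.
\end{align*}
Up to boundary effects, these count the edges and the triangles in one layer of the veering triangulation.

\begin{proposition}\label{prop:counts}
For every $w>0$,
\begin{align}
N_1(w)-N_2(w)&\;\leq\; n+1, \label{eq:count1}\\
N_2(w)&\;\leq\; 2n, \label{eq:count2}\\
\sum_e W_eH_e\,\tau_e(w/W_e)&\;\geq\; 1-w-\frac{2\delta}{w}. \label{eq:area}
\end{align}
\end{proposition}

\begin{proof}
If $w\geq1$, all three left-hand sides vanish and there is nothing to prove. Assume $w<1$.

Let $g$ be the indicator function of $(w,1]$. The contribution of $e$ to $N_1(w)$ is $g(W)-g(uW)$. Its contribution to $N_2(w)$ is $2g(W)-g(sW)-g(tW)$. The difference is $-D_e(g)$, so Lemma \ref{lemma:telescope} gives
$$N_1(w)-N_2(w)=\sum_p\bigl(g(x_p)+g(1-x_p)-1\bigr)+1-\sum_i g(d_i)\leq n+1.$$

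By Observation \ref{obs:step}, $N_2(w)$ counts the steps, in all ladders together, at which the length of the interval passes from above $w$ to at most $w$. Each of the $2n$ ladders has at most one such step. This proves \eqref{eq:count2}.

Finally, consider a strip $(x,x+w)\times(0,1)$ with $0\leq x\leq 1-w$. Horizontal cuts through its points divide it into empty rectangles, each of height at most $\delta/w$. Discard the lowest and the highest of these. What is left has total height at least $1-2\delta/w$, and this total is the sum of $H_e$ over all pairs $e$ of consecutive points in the strip. Now integrate over $x$. By Observation \ref{obs:strip}, the left-hand side of \eqref{eq:area} is at least $(1-w)(1-2\delta/w)\geq 1-w-2\delta/w$.
\end{proof}

\section{Balancing the counts}\label{sec:balancing}

In this section, we add up suitable multiples of the three estimates in Proposition \ref{prop:counts}, and integrate over all scales with respect to $dw/w$. The multiples are chosen so that every edge makes a non-negative contribution, and an edge of golden shape contributes zero.

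Let $a$ and $b$ be the solution of
\begin{equation}\label{eq:ab}
3a-2b=\frac1C,\qquad \varphi^3a-\varphi\, b=2\log\varphi .
\end{equation}
Explicitly,
$$a=\frac{4\log\varphi}{\sqrt5\,\varphi}-\frac1{\varphi^{3}}=0.2959\ldots,\qquad b=\frac{6\log\varphi}{\sqrt5\,\varphi}-\frac1\varphi=0.1799\ldots$$
For $(s,t)\in\Omega$, define
$$K_{s,t}(z)=a-b\,\one_{z\geq s}-b\,\one_{z\geq t}-\tau_{s,t}(z)\qquad\text{for } u\leq z<1,$$
and $K_{s,t}(z)=0$ for all other $z$. With $K_e=K_{s_e,t_e}$, we then have
\begin{equation}\label{eq:sumK}
\sum_e K_e(w/W_e)=aN_1(w)-bN_2(w)-\sum_e\tau_e(w/W_e).
\end{equation}
Integrating \eqref{eq:tent} gives $\int_u^1\tau_{s,t}(z)\,dz/z=u\log u-s\log s-t\log t$. So the total contribution of an edge of shape $(s,t)$ is
\begin{equation}\label{eq:F}
F(s,t):=\int_u^1K_{s,t}(z)\,\frac{dz}{z}=h(s)+h(t)-k(u),
\end{equation}
where
$$h(x)=(x+b)\log x,\qquad k(x)=(x+a)\log x .$$

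\begin{lemma}\label{lemma:key}
The function $F$ is non-negative on $\Omega$, and vanishes only at $G$ and at $(1,1)$. At $G$, its gradient is zero and its Hessian is positive definite.
\end{lemma}

\begin{proof}
We begin on the diagonal. For $\sigma\in(1/2,1]$, let $f(\sigma)=F(\sigma,\sigma)$, so that $u=2\sigma-1$. Clearly $f(1)=0$. At $\sigma_0=\varphi^{-1}$ we have $u=\varphi^{-3}$. Using $2\varphi^{-1}-3\varphi^{-3}=1/C$ and \eqref{eq:ab}, we find
\begin{align*}
f(\sigma_0)&=(3a-2b-1/C)\log\varphi=0,\\
f'(\sigma_0)&=2\,(2\log\varphi+\varphi\, b-\varphi^3a)=0 .
\end{align*}
Put $r=u/\sigma=2-1/\sigma$, which increases from $0$ to $1$ with $\sigma$. Then
$$f''(\sigma)=2\Bigl(\frac1\sigma-\frac b{\sigma^2}\Bigr)-4\Bigl(\frac1u-\frac a{u^2}\Bigr)=\frac{2}{u^2}\,\bigl(2a-r-br^2\bigr).$$
The last factor is strictly decreasing in $\sigma$, and is negative at $\sigma=1$. At $\sigma_0$ we have $r=\varphi^{-2}$, and this factor exceeds $0.58-0.39-0.03>0$. Hence there is $\sigma_1\in(\sigma_0,1)$ such that $f$ is strictly convex on $(1/2,\sigma_1]$ and concave on $[\sigma_1,1]$.

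On the first interval, $f$ has a double zero at $\sigma_0$, so it is positive at all other points. In particular $f(\sigma_1)>0$. Since $f(1)=0$, concavity makes $f$ positive on $[\sigma_1,1)$. This proves the first assertion on the diagonal.

Next, suppose $s,t\geq a$. We have $h''(x)=(x-b)/x^2>0$ on $[a,1]$. Averaging $s$ and $t$ does not change $u$, so
$$F(s,t)\geq f\Bigl(\frac{s+t}{2}\Bigr),$$
with equality only if $s=t$.

By symmetry, it remains to treat $s<a$. In this case $t>1/2>a$. Whenever $s\leq a$, we have
$$\frac au-\frac bs\;>\;\frac as\Bigl(\frac su-1\Bigr)\;\geq\;\frac su-1\;\geq\;\log\frac su ,$$
and therefore
$$\frac{\partial F}{\partial s}=\log\frac su+\frac bs-\frac au<0 .$$
Thus $F(s,t)>F(a,t)\geq0$, by the previous case.

Finally, $G$ is an interior minimum, so the gradient vanishes there. The Hessian at $G$ has eigenvectors $(1,1)$ and $(1,-1)$. Its eigenvalues are $f''(\sigma_0)/2$ and $h''(\sigma_0)$, and both are positive.
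\end{proof}

We also need to control degenerate shapes, and edges that contribute over only part of their range of scales.

\begin{lemma}\label{lemma:tails}
Let $(s,t)\in\Omega$.
\begin{enumerate}
\item\label{item:partial} If $u\leq v\leq1$, then $\displaystyle\int_v^1K_{s,t}(z)\,\frac{dz}{z}\;\geq\;(a-b)\log\frac1v-1$.
\item\label{item:coercive} For every neighborhood $U$ of $G$, there is $\kappa>0$ such that $F(s,t)\geq\kappa\log(1/u)$ on $\Omega\smallsetminus U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\max(s,t)>1/2$, inequality \eqref{eq:tent-bound} gives
\begin{equation}\label{eq:K-lower}
K_{s,t}(z)\geq(a-b)-b\,\one_{z\geq1/2}-\min(z,1-z)\qquad\text{for } u\leq z<1 .
\end{equation}
The two subtracted terms have total integral $(b+1)\log2<1$ over $(0,1)$, with respect to $dz/z$. This proves \eqref{item:partial}.

Taking $v=u$ proves \eqref{item:coercive} for small $u$. For $u$ close to $1$, we use $st\geq u$ and $\tau_{s,t}\leq1-u$ to obtain
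$$F(s,t)=a\log\frac1u+b\log(st)-\int_u^1\tau_{s,t}(z)\,\frac{dz}z\;\geq\;\bigl(a-b-(1-u)\bigr)\log\frac1u .$$
The remaining shapes outside $U$ lie in a compact subset of $\Omega$ on which $F$ is positive, by Lemma \ref{lemma:key}.
\end{proof}

Now suppose that $\delta<1/2$. Set
$$T=\log\frac{1}{2\delta},\qquad m_e=\int_{2\delta}^1\tau_e(w/W_e)\,\frac{dw}{w}.$$
Call an edge \emph{long} if $u_eW_e>2\delta$. Integrating \eqref{eq:area} over $[2\delta,1]$ gives
\begin{equation}\label{eq:area-integrated}
\sum_eW_eH_e\,m_e\;\geq\;T-2 .
\end{equation}

\begin{proposition}\label{prop:master}
If $\delta<1/2$, then
$$\delta\sum_{e\text{ long}}F(s_e,t_e)+\sum_e(\delta-W_eH_e)\,m_e\;\leq\;T\Bigl(\frac{(n+1)\delta}{C}-1\Bigr)+2+3(n+1)\delta .$$
\end{proposition}

\begin{proof}
Integrate \eqref{eq:sumK} over $[2\delta,1]$ with respect to $dw/w$.

On the left, a long edge contributes $F(s_e,t_e)$, and an edge with $W_e\leq2\delta$ contributes nothing. The other edges are exactly those counted by $N_1(2\delta)$. There are at most $3n+1$ of them, by \eqref{eq:count1} and \eqref{eq:count2}. Each contributes at least $-1$, by Lemma \ref{lemma:tails}\eqref{item:partial} with $v=2\delta/W_e$.

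On the right, Proposition \ref{prop:counts} and \eqref{eq:ab} give
$$aN_1-bN_2=a(N_1-N_2)+(a-b)N_2\leq(n+1)(3a-2b)=\frac{n+1}{C}.$$
Therefore
$$\sum_{e\text{ long}}F(s_e,t_e)-3(n+1)\;\leq\;\frac{(n+1)T}{C}-\sum_em_e .$$
Multiply by $\delta$. By \eqref{eq:area-integrated}, we have $\delta\sum_e m_e\geq T-2+\sum_e(\delta-W_eH_e)m_e$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\geq4$. We claim that
\begin{equation}\label{eq:explicit}
(n+1)\,\delta\;\geq\;C\left(1-\frac{8}{\log\bigl((n+1)/4\bigr)}\right).
\end{equation}
This is clear if $\delta\geq2/(n+1)$. Otherwise $\delta<1/2$ and $T>\log((n+1)/4)>0$. The left-hand side of Proposition \ref{prop:master} is non-negative, by Lemma \ref{lemma:key} and because $W_eH_e\leq\delta$. Hence
$$(n+1)\,\delta\;\geq\;C\,\frac{T-2}{T+3C}\;\geq\;C\Bigl(1-\frac8T\Bigr),$$
which proves \eqref{eq:explicit}. Together with \eqref{eq:upper}, this gives the theorem.
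\end{proof}

\section{A polynomial bound on the error}\label{sec:error}

The error term in \eqref{eq:explicit} comes from the two ends of the range of scales. To reduce it, we replace the constant coefficients $(1,a,b)$ by weights that decay toward both ends. These weights must be matched exactly, so that a golden edge still contributes zero at every scale.

\begin{proposition}\label{prop:power}
There are absolute constants $c\in(0,1)$ and $M>0$ such that every set of $n$ points in the unit square, with dispersion $\delta$, satisfies
$$(n+1)\,\delta\;\geq\;C\,(1-M\delta^{c}).$$
\end{proposition}

\begin{proof}
By continuity, we may again assume that the set is generic. Given smooth functions $\omega_0,\omega_1,\omega_2$ on $(0,\infty)$, define
\begin{equation}\label{eq:Phi}
\Phi_W(s,t)=\int_u^1\Bigl[\omega_1(Wz)-(\one_{z\geq s}+\one_{z\geq t})\,\omega_2(Wz)-\tau_{s,t}(z)\,\omega_0(Wz)\Bigr]\frac{dz}{z}
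\end{equation}
for $W>0$ and $(s,t)\in\Omega$. For the constant weights $(\omega_0,\omega_1,\omega_2)=(1,a,b)$, this is $F(s,t)$. Differentiating, with the help of \eqref{eq:tent}, gives
\begin{equation}\label{eq:dPhi}
\frac{\partial\Phi_W}{\partial s}=\int_u^s\omega_0(Wz)\,\frac{dz}{z}-\frac{\omega_1(Wu)}{u}+\frac{\omega_2(Ws)}{s}.
\end{equation}
The symmetric formula holds for $\partial\Phi_W/\partial t$.

Let $\mathcal M$ be the set of finite signed measures with compact support on the multiplicative group $(0,\infty)$. Under convolution it is a commutative ring, and total mass is a ring homomorphism $\mathcal M\to\RR$. The ring acts on smooth functions by
$$(\mu\eta)(w)=\int\eta(wz)\,d\mu(z).$$

\begin{claim}\label{claim:weights}
There are $\mu_0,\mu_1,\mu_2\in\mathcal M$, of total masses $1,a,b$, with the following property. If $\eta$ is smooth and $\omega_i=\mu_i\eta$, then $\Phi_W$ and its gradient vanish at $G$, for every $W>0$.
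\end{claim}

Write $\langle z\rangle$ for the unit mass at $z$, and $\nu_{[x,y]}$ for the measure $dz/z$ restricted to $[x,y]$. By \eqref{eq:Phi} and \eqref{eq:dPhi},
$$\Phi_W(G)=\sum_{i=0}^2(A_i\omega_i)(W),\qquad \frac{\partial\Phi_W}{\partial s}(G)=\frac{\partial\Phi_W}{\partial t}(G)=\sum_{i=0}^2(B_i\omega_i)(W),$$
where
\begin{align*}
(A_0,A_1,A_2)&=\bigl(-\tau_G(z)\,dz/z,\;\;\nu_{[\varphi^{-3},1]},\;\;-2\,\nu_{[\varphi^{-1},1]}\bigr),\\
(B_0,B_1,B_2)&=\bigl(\nu_{[\varphi^{-3},\varphi^{-1}]},\;\;-\varphi^3\langle\varphi^{-3}\rangle,\;\;\varphi\,\langle\varphi^{-1}\rangle\bigr).
\end{align*}
Form the cross product $A\times B\in\mathcal M^3$. Since $\mathcal M$ is commutative, its coordinates $\mu_i$ satisfy $\sum A_i\mu_i=\sum B_i\mu_i=0$.

The total masses of $A$ and $B$ form the vectors
$$(-1/C,\;3,\;-2)\log\varphi\qquad\text{and}\qquad(2\log\varphi,\;-\varphi^3,\;\varphi).$$
By \eqref{eq:ab}, both are orthogonal to $(1,a,b)$. Their cross product has first coordinate $-\sqrt5\,\varphi\log\varphi\neq0$, so it is this multiple of $(1,a,b)$. Dividing $A\times B$ by that number proves Claim \ref{claim:weights}.

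\smallskip

For a small $\eps>0$, we now take
$$\eta(w)=\frac{1}{\cosh\bigl(\eps\log(w/\sqrt\delta)\bigr)},\qquad\omega_i=\mu_i\eta .$$
Then $|w\,\eta'(w)|\leq\eps\,\eta(w)$. Consequently $\eta(wz)=(1+O(\eps))\,\eta(w)$ for $z$ in any fixed compact subset of $(0,\infty)$. Writing $(c_0,c_1,c_2)=(1,a,b)$, we obtain
\begin{equation}\label{eq:slow}
\omega_i(w)=(c_i+O(\eps))\,\eta(w),\qquad w\,\omega_i'(w)=O(\eps)\,\eta(w).
\end{equation}
Here and below, implied constants do not depend on $w$, $W$, $\delta$, or the shape.

\begin{claim}\label{claim:positive}
If $\eps$ is smaller than an absolute constant, then $\Phi_W\geq0$ on $\Omega$, for every $W>0$.
\end{claim}

By Lemma \ref{lemma:key}, there is a closed disk $U$ centered at $G$, in the interior of $\Omega$, on which the Hessian of $F$ is positive definite. Differentiate \eqref{eq:dPhi} once more and apply \eqref{eq:slow}. This shows that on $U$, the Hessian of $\Phi_W/\eta(W)$ differs from that of $F$ by $O(\eps)$. So $\Phi_W$ is convex on $U$ when $\eps$ is small. By Claim \ref{claim:weights}, it is non-negative there.

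Now let $(s,t)\notin U$. By \eqref{eq:slow}, the bracket in \eqref{eq:Phi} equals
\begin{equation}\label{eq:bracket}
\eta(Wz)\bigl(K_{s,t}(z)+O(\eps)\bigr).
\end{equation}
Fix an absolute constant $z_0>0$ so small that
$$z_0\leq\frac{a-b}{2}\qquad\text{and}\qquad(a-b)\log\frac1{z_0}\geq2,$$
and split the integral at $v=\max(u,z_0)$.

For $u\leq z<v$, inequality \eqref{eq:K-lower} gives $K_{s,t}(z)\geq(a-b)/2$. So \eqref{eq:bracket} is positive on this range when $\eps$ is small.

For $v\leq z<1$, we have $\eta(Wz)=(1+O(\eps))\,\eta(W)$. Since $K_{s,t}$ is uniformly bounded, this range contributes
$$\eta(W)\left(\int_v^1K_{s,t}(z)\,\frac{dz}{z}+O(\eps)\log\frac1v\right).$$
If $v=u$, the integral is at least $\kappa\log(1/v)$, by Lemma \ref{lemma:tails}\eqref{item:coercive}. If $v=z_0$, it is at least $\frac12(a-b)\log(1/v)$, by Lemma \ref{lemma:tails}\eqref{item:partial}. In both cases the contribution is non-negative when $\eps$ is small. This proves Claim \ref{claim:positive}.

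\smallskip

Fix an absolute constant $\eps\leq1/2$ for which Claim \ref{claim:positive} holds, and for which \eqref{eq:slow} gives $0<\omega_0\leq2\eta$ and $0<\omega_2<\omega_1$. Summing over all edges, we get
$$0\leq\sum_e\Phi_{W_e}(s_e,t_e)=\int_0^\infty\Bigl[N_1\,\omega_1-N_2\,\omega_2-\omega_0\sum_e\tau_e(w/W_e)\Bigr]\frac{dw}{w}.$$
By \eqref{eq:count1} and \eqref{eq:count2},
$$N_1\,\omega_1-N_2\,\omega_2=(N_1-N_2)\,\omega_1+N_2\,(\omega_1-\omega_2)\leq(n+1)(3\omega_1-2\omega_2).$$
By \eqref{eq:area} and $W_eH_e\leq\delta$,
$$\delta\sum_e\tau_e(w/W_e)\geq1-E(w),\qquad\text{where } E(w)=\min\Bigl(1,\;w+\frac{2\delta}{w}\Bigr).$$
The measure $dw/w$ is invariant under scaling, so
$$\int_0^\infty\omega_i\,\frac{dw}{w}=c_i\int_0^\infty\eta\,\frac{dw}{w}=\frac{c_i\pi}{\eps}.$$
Combining these facts with $3a-2b=1/C$ yields
\begin{equation}\label{eq:final}
\frac{(n+1)\,\delta}{C}\;\geq\;1-\frac{2\eps}{\pi}\int_0^\infty E(w)\,\eta(w)\,\frac{dw}{w}.
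\end{equation}

For $w\geq\sqrt\delta$, we have $E(w)\leq\min(1,3w)$ and $\eta(w)\leq2\,\delta^{\eps/2}w^{-\eps}$. This part of the integral is therefore at most
$$2\,\delta^{\eps/2}\Bigl(\frac{3}{1-\eps}+\frac1\eps\Bigr).$$
The substitution $w\mapsto\delta/w$ gives the same bound for the part where $w\leq\sqrt\delta$. Thus \eqref{eq:final} proves the proposition, with $c=\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The upper bound is \eqref{eq:upper}. For the lower bound, it suffices to consider sets with $\delta\leq C/n$. For such a set, Proposition \ref{prop:power} gives
$$\delta\geq\frac{C}{n+1}\bigl(1-MC^cn^{-c}\bigr).$$
Since $c<1$, we may replace $n+1$ by $n$ at the cost of enlarging $M$.
\end{proof}

\section{Optimal configurations}\label{sec:optimal}

\subsection{The shape of a typical rectangle}
Let $P$ be generic, with $\delta<1/2$. We choose a \emph{random edge} as follows. Pick $w\in[2\delta,1]$ with $\log w$ uniformly distributed, and independently pick $(x,y)$ uniformly in the square. Suppose that $x+w\leq1$, and that the strip $(x,x+w)\times(0,1)$ has points of $P$ both below and above height $y$. Then the nearest point below and the nearest point above form the chosen edge. Otherwise, no edge is chosen.

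\begin{proposition}\label{prop:stability}
Let $P_n$ be generic sets of $n$ points with $n\disp(P_n)\to C$, and fix $\rho>0$. With probability tending to $1$, an edge $e$ of $P_n$ is chosen and satisfies
$$W_eH_e\geq(1-\rho)\disp(P_n),\qquad|s_e-\varphi^{-1}|<\rho,\qquad|t_e-\varphi^{-1}|<\rho .$$
\end{proposition}

\begin{proof}
By Observation \ref{obs:strip}, the edge $e$ is chosen with probability $W_eH_em_e/T$, which is at most $\delta m_e/T$. By \eqref{eq:area-integrated}, some edge is chosen with probability at least $1-2/T$. As $n\to\infty$, we have $T\to\infty$, and the right-hand side of Proposition \ref{prop:master} is $o(T)$. So both sums on its left-hand side are $o(T)$. We now discard three kinds of edges.

First, at most $3n+1$ edges have $m_e>0$ without being long. Each has $m_e\leq\log2$, by \eqref{eq:tent-bound}. Their total probability is $O(1/T)$.

Second, if $W_eH_e<(1-\rho)\delta$, then $\delta m_e\leq(\delta-W_eH_e)m_e/\rho$. These edges have total probability $o(1)$.

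Third, suppose that $e$ is long and its shape violates the conclusion. Then $m_e\leq\log(1/u_e)\leq F(s_e,t_e)/\kappa$, by Lemma \ref{lemma:tails}\eqref{item:coercive}, where $\kappa$ depends only on $\rho$. These edges also have total probability $o(1)$.
\end{proof}

\subsection{Piercing the plane}

\begin{proposition}\label{prop:danzer}
Suppose that $X\subset\RR^2$ meets every rectangle of area greater than $1$. Then every rectangle of area $S\geq1$ contains at least $CS-O(S^{1-c})$ points of $X$. The constant $C$ cannot be increased.
\end{proposition}

\begin{proof}
Suppose the rectangle contains $n<\infty$ points of $X$. Rescale it to the unit square, obtaining a set with dispersion $\delta\leq1/S$. Proposition \ref{prop:power} gives
$$\frac{n+1}{S}\geq(n+1)\,\delta\geq C\,(1-MS^{-c}).$$
For sharpness, Example \ref{ex:golden} shows that the lattice $\varphi^{-3/2}\Lambda$ satisfies the hypothesis, and its density is $C$.
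\end{proof}

\subsection{Gaps in sequences}
Let $x_1,x_2,\dots$ be a sequence in $[0,1]$. For $k\geq1$, let $g_k$ be the supremum of the lengths of the subintervals of $[0,1]$ that miss some block $x_{j+1},\dots,x_{j+k}$ of $k$ consecutive terms.

\begin{proposition}\label{prop:sequences}
Every sequence in $[0,1]$ satisfies $\limsup_{k\to\infty}k\,g_k\geq C$. Equality holds when $x_i$ is the fractional part of $i\varphi$.
\end{proposition}

\begin{proof}
Suppose the inequality fails. Then there are $C'\in[1,C)$ and an integer $k_0\geq1$ such that $(k+1)g_k\leq C'$ for all $k\geq k_0$. Given $N$, cut $[0,1]$ into $k_0$ equal intervals. The interior $J$ of one of them contains $x_i$ for at most $N$ indices $i\leq k_0N$. Thus the rectangle $J\times(0,k_0N)$, which has area $N$, contains at most $N$ of the points $(x_i,i)$.

Consider a subrectangle that misses these points, and whose vertical range contains exactly $k$ integers. Its height is at most $k+1$. If $k\geq k_0$, its width is at most $g_k$, so its area is at most $C'$. If $k<k_0$, its area is at most $k_0\cdot(1/k_0)\leq C'$. After rescaling, this shows that $\disp(N)\leq C'/N$ for every $N$, contradicting Theorem \ref{thm:main}.

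For the golden rotation, let $g_k'$ be the largest gap that $k$ consecutive terms leave on the circle $\RR/\ZZ$. This number does not depend on the block, and $g_k\leq g_k'$. Graham and van Lint showed that $\limsup k\,g_k'=1+2/\sqrt5$ \cite{graham-vanlint}, which gives equality.
\end{proof}

\begin{remark}
If only the initial blocks $x_1,\dots,x_k$ are considered, the optimal constant is $1/\log2=1.44\ldots$, by de Bruijn and Erd\H{o}s \cite{debruijn-erdos}. Proposition \ref{prop:sequences} gives the exact cost of allowing a block to start anywhere.
\end{remark}

\end{document}
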